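# How Far Does Finite Memory Determinacy Extend to Multiplayer Games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux and Pauly derived finite-memory Nash equilibria in multiplayer games from the finite-memory determinacy of two-player games, using two additional hypotheses. We remove both hypotheses for preferences that are positionally determined, that share a sublinear memory skeleton, or that have no infinite ascending chain. We also remove them for any one player, and for approximate equilibria.

We then show that the unconditional transfer is false and that our conditions are sharp. In particular, it fails for preferences that need only one bit of memory. This answers the first open question of Le Roux and Pauly and rules out a player-by-player answer to the second.

## 1 Introduction

A standard way to find a Nash equilibrium in a game on a finite graph is to solve, for each player, the antagonistic game in which she faces all the others. The solutions provide both a run that everybody accepts and the threats that enforce it. In synthesis the resulting strategies should be implementable by finite automata, so one would like the following transfer principle.

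> **(T)** If all antagonistic games for the players' preferences have optimal finite-memory strategies, then all multiplayer games with these preferences have finite-memory Nash equilibria.

Le Roux and Pauly [LP], generalizing Brihaye, De Pril and Schewe [BDS], proved (T) under two further hypotheses. First, one memory bound must work after all histories of a game. Second, the histories at which a given finite-memory strategy is optimal must form a regular language. They asked whether the first hypothesis is automatic, and how much has to be added to make (T) true.

We prove a transfer theorem that contains theirs and covers several classes of preferences without either hypothesis. We also disprove (T), with counterexamples that match the theorem:

| Restriction | (T) holds | (T) fails |
|---|---|---|
| Memory in the antagonistic games | 0 bits | 1 bit |
| Common memory skeleton for graphs with $n$ vertices | $o(n)$ states | $2n+2$ states |
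| Order of the outcomes | omits $\omega+1$ | contains $\omega+1$ |
| Players exempt from the hypotheses of [LP] | one | two |
| Equilibria, for real payoffs | approximate | exact |

Moreover, neither of the two hypotheses of [LP] suffices on its own.

**Structure of the paper:** Section 2 fixes the terminology, Section 3 states the results, and Section 4 proves the positive ones. Section 5 compares them with earlier work and constructs the counterexamples. Section 6 gives two applications.

## 2 Background

**Games:** A game consists of a finite graph $(V,E)$ without dead ends, a start vertex $v_0$, a coloring $\Gamma:V\to C$, a finite set $A$ of players, a partition $(V_a)_{a\in A}$ of $V$, and a preference for each player. *Histories* and *runs* are the finite and infinite paths from $v_0$, and their *traces* are their sequences of colors. Preferences are strict weak orders on $C^\omega$, which we write as payoff functions $u_a$ into linear orders. Strategies are deterministic. For a word $x$, we write $x(k)$ for its letter at position $k\ge 0$ and $x[i..j)$ for $x(i)\cdots x(j-1)$.

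**Memory:** As in [LP], a strategy with $m$ bits computes its move and its next memory content from the current vertex and the current content. It is *positional* if $m=0$. Finite-memory strategies induce ultimately periodic runs. A *skeleton* $M$ is a deterministic finite automaton reading colors [BLORV]. An *$M$-strategy* depends only on the current vertex and on the state that $M$ has reached on the colors of the earlier vertices.

**Definition 1.** An *antagonistic game for $u$* has two players, Max and Min, who maximize and minimize $u$. We call $u$ *finite-memory determined* if every such game has a Nash equilibrium in finite-memory strategies. These strategies are called *optimal*, and their payoff is the *value*. Being *determined with $m$ bits* and being *positionally determined* are defined likewise.

Optimality is only required from the start vertex. We use freely that reachability games are determined by positional strategies that work from all vertices at once, and that a player who can force a visit to the target can do so within $|V|$ vertices.

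**The theorem of Le Roux and Pauly:** In a *threshold game*, one player tries to beat the payoff of a given run against all others. A *future game* is the game that remains after a history. The following statements are about all games built from a family of preferences that is closed under taking inverses.

- **TG-ufmd:** in each game, the threshold games are determined with a common bound on the memory.
- **FTG-ufmd:** the same holds for the threshold games of all future games together.
- **FTG-d:** the threshold games of future games are determined.
- **OIR:** for each finite-memory strategy, the histories at which it is optimal form a regular language.
- **fm-SOS:** each player has a finite-memory strategy that is optimal at all histories.
- **fm-NE:** there is a Nash equilibrium in finite-memory strategies.

An antagonistic game has optimal strategies with $m$ bits iff its threshold games are determined with $m$ bits [LP, Lemma 15]. So TG-ufmd says that all preferences are finite-memory determined, and (T) is the implication TG-ufmd $\Rightarrow$ fm-NE. The main result [LP, Theorem 8] is

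$$\text{FTG-ufmd}\wedge\text{OIR}\ \Rightarrow\ \text{FTG-d}\wedge\text{fm-SOS}\ \Rightarrow\ \left\{\begin{matrix}\text{FTG-ufmd}\\ \text{fm-NE}\end{matrix}\right\}\ \Rightarrow\ \text{TG-ufmd},\tag{1}$$

where each statement in braces follows from the left and implies the right.

**Values:** Let $u_a$ be finite-memory determined and let $h$ be a history. Add to the graph a fresh path that copies $h$ up to its last vertex and leads into that vertex. Start at the beginning of this path, and let $a$ play Max against all other players. We write $\mathrm{val}_a(h)$ for the value of this game. A strategy is *optimal at $h$* if it guarantees $\mathrm{val}_a(h)$ from $h$ on, and some finite-memory strategy does so. Moreover,

$$\mathrm{val}_a(h)=\max_w \mathrm{val}_a(hw)\ \text{ if $h$ ends in $V_a$},\qquad \mathrm{val}_a(h)=\min_w \mathrm{val}_a(hw)\ \text{ otherwise},\tag{2}$$

where $w$ ranges over the successors of the last vertex of $h$.

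**Definition 2.** A player is *steady* in a game if she has a finite-memory strategy that is optimal at every history consistent with it. A run $\rho$ is *stable* if $\mathrm{val}_a(h)\le u_a(\rho)$ for every player $a$ and every prefix $h$ of $\rho$ that ends in $V_a$.

## 3 Main results

**Theorem 3.** Let $g$ be a game whose preferences are finite-memory determined, and let $B$ be the set of players who are not steady in $g$. Each of the following conditions implies that $g$ has a finite-memory Nash equilibrium.

- **(a)** Any two players in $B$ have equal or inverse preferences. This holds in particular if $|B|\le1$.
- **(b)** No player in $B$ has an infinite strictly ascending chain among the runs of $g$.
- **(c)** There are skeletons $M_n$ with $\liminf_n |M_n|/n=0$ such that, for all $a\in B$, Max has an optimal $M_n$-strategy in every antagonistic game for $u_a$ with at most $n$ vertices. This holds in particular if the preferences of the players in $B$ are positionally determined.

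*Proof.* By Lemmata 8 to 12. ∎

Under fm-SOS every player is steady. So the existence of equilibria in (1) is the case $B=\emptyset$.

For real payoffs, an *$\varepsilon$-Nash equilibrium* is a profile in which nobody can gain more than $\varepsilon$ by deviating. Here the transfer needs no extra hypothesis.

**Theorem 4.** Let the payoffs $u_a$ be real-valued. Suppose that every antagonistic game for every $u_a$ has finite-memory $\varepsilon$-Nash equilibria for all $\varepsilon>0$. Then so does every multiplayer game with these payoffs.

*Proof.* By Lemma 13. ∎

**Theorem 5.**

1. There are two payoffs with values in $\omega+1$, and a game on five vertices with these payoffs, that has no Nash equilibrium at all. The payoffs and their inverses satisfy FTG-ufmd. A common skeleton with $2n+2$ states suffices for both sides in all their antagonistic games with at most $n$ vertices.
2. There is a game without a finite-memory Nash equilibrium in which every payoff is determined with one bit.
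3. There is a two-player game without a Nash equilibrium whose payoffs, together with their inverses, satisfy TG-ufmd and OIR.

*Proof.* By Examples 15, 19 and 21. ∎

**Corollary 6.**

1. Principle (T) holds for the payoffs determined with $m$ bits iff $m=0$.
2. It holds for the payoffs with values in a linear order $L$ iff $\omega+1$ does not embed into $L$.
3. In Theorem 3, condition (a) cannot be replaced by $|B|\le2$, and the growth condition in (c) cannot be replaced by $|M_n|=O(n)$.

*Proof.* The negative statements follow from Theorem 5. For item 1, apply Theorem 3(c). For item 2, giving all vertices to Max shows that each player has a best run. An infinite ascending chain of runs would thus embed $\omega+1$ into $L$, so Theorem 3(b) applies. ∎

**Corollary 7.**

1. The only implications among the five statements in (1) are those displayed and their compositions. In particular, TG-ufmd does not imply FTG-ufmd.
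2. There is no property of single preferences such that a family closed under inverses satisfies fm-NE iff all its members have the property.

*Proof.* The first implication in (1) is strict by [LP, Example 32]. Theorem 5.1 shows that FTG-ufmd does not imply fm-NE. Example 20 shows that fm-NE does not imply FTG-ufmd. The other non-implications follow from these three.

For item 2, take the two payoffs of Theorem 5.1. Each forms with its inverse a family that satisfies fm-NE, by Theorem 3(a). The union of the two families does not satisfy it. ∎

Item 1 answers [LP, Open Question 9]. Item 2 concerns [LP, Open Question 10]: no characterization of fm-NE can be stated in terms of each player's own threshold games or future threshold games.

## 4 Main proofs

Throughout Lemmata 8 to 12, all preferences are finite-memory determined.

**From runs to equilibria:** The first lemma uses the construction of [LP, Lemma 21].

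**Lemma 8.** Every ultimately periodic stable run $\rho$ is induced by a finite-memory Nash equilibrium.

*Proof.* Represent $\rho$ by a lasso, that is, a path leading into a cycle. For each player $a$, form an antagonistic game $g_a$ for $u_a$ on the disjoint union of the lasso and the graph of $g$, starting on the lasso. Max owns $V_a$ and the copies of its vertices. From each such copy, add edges into $g$ for all moves that depart from $\rho$.

A strategy of Max that never leaves the lasso yields $u_a(\rho)$. One that leaves it after the prefix $h$, moving to $w$, guarantees at most $\mathrm{val}_a(hw)\le \mathrm{val}_a(h)\le u_a(\rho)$. So Min has a finite-memory strategy $t_a$ that keeps the payoff at most $u_a(\rho)$.

Now let all players follow $\rho$, tracking the position on the lasso and the memory of every $t_a$. If player $a$ departs from $\rho$, the others play $t_a$. This is the required equilibrium. ∎

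**Lemma 9.** It suffices to find an ultimately periodic stable run in games where conditions (a), (b) or (c) hold with $B$ replaced by the set of all players.

*Proof.* Fix strategies that witness the steadiness of the players outside $B$. Let $g'$ be the product of $g$ with their memories, keeping only the prescribed moves at their vertices. If $B=\emptyset$, then $g'$ has a single run, and it is ultimately periodic. Otherwise hand those vertices to any player in $B$. Each of the three conditions passes to $g'$.

Let $\rho$ be the projection to $g$ of an ultimately periodic stable run of $g'$. A player outside $B$ follows a strategy that is optimal at every prefix of $\rho$, so her inequalities in Definition 2 hold. The values of a player in $B$ are no larger in $g$ than in $g'$, because her opponents are restricted in $g'$. So $\rho$ is stable, and Lemma 8 applies. ∎

**Using a single antagonistic game:**

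**Lemma 10.** If every preference is $u$ or its inverse, there is an ultimately periodic stable run.

*Proof.* Merge the players with preference $u$ into Max and the others into Min. Let $\rho$ be the run of a pair of optimal finite-memory strategies. After any prefix of $\rho$, a player cannot guarantee more than she gets from $\rho$, since the opposing side can continue with its optimal strategy. ∎

**Using finitely many changes of strategy:** A *lazy run* is built as follows. Each player starts with a finite-memory strategy that is optimal at $v_0$. She follows it until her value strictly increases, and then replaces it by one that is optimal at the current history. Her value never drops below what her current strategy guarantees. Hence all values are nondecreasing along a lazy run.

**Lemma 11.** If no player has an infinite strictly ascending chain of runs, then a lazy run is ultimately periodic and stable.

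*Proof.* Values are payoffs of runs, so each player changes her strategy finitely often. From some point on, fixed finite-memory strategies generate the run, which is therefore ultimately periodic. The last strategy of each player guarantees her last value, and this is her largest value along the run. ∎

**Using a small skeleton:** Values may now increase forever along a lazy run. We close its first cycle instead.

**Lemma 12.** If condition (c) holds for all players, there is an ultimately periodic stable run.

*Proof.* Let $n=|V|$ and choose $N$ with $n(|M_N|+1)\le N$. Put $M=M_N$ and $K=n|M|$, so that $K+n\le N$. If a history $h$ has at most $K+1$ vertices, the game defining $\mathrm{val}_a(h)$ has at most $N$ vertices. So $a$ has an $M$-strategy that is optimal at $h$.

Build a lazy run $v_0v_1\cdots$ with such strategies. Let $h_p=v_0\cdots v_p$, and let $q_p$ be the state of $M$ on arrival at $v_p$. Stop at the first $j$ with $(v_j,q_j)=(v_i,q_i)$ for some $i<j$. Then $j\le K$. Put
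$$\rho=v_0\cdots v_{i-1}(v_i\cdots v_{j-1})^\omega .$$
For $i\le p<j$ and $k\geq 0$, let $h_p^k$ be the prefix of $\rho$ that ends at position $p+k(j-i)$.

Fix a player $a$. We claim that, for every successor $w$ of $v_p$,
$$\mathrm{val}_a(h_p^kw)\le\max\{u_a(\rho),\ \mathrm{val}_a(h_pw)\}.\tag{3}$$
To see this, take the disjoint union of the lasso of $\rho$, which has $j$ vertices, and the antagonistic game of $a$ on $g$. Add a single edge from position $p$ of the lasso to $w$, and give that position to Max. By leaving the lasso at the right visit, Max can guarantee the left side of (3). The game has at most $N$ vertices, so she has an optimal $M$-strategy. The skeleton is in state $q_p$ at every visit to position $p$, so this strategy leaves at the first visit or never. This proves (3).

Next we show that $u_a(\rho)\ge\mathrm{val}_a(h_j)$.

- Suppose $\mathrm{val}_a(h_i)=\mathrm{val}_a(h_j)$. Then $a$ used a single $M$-strategy between positions $i$ and $j$. The rest of $\rho$ repeats the same pairs of vertex and state, so it is consistent with that strategy, which guarantees $\mathrm{val}_a(h_j)$.
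- Suppose $\mathrm{val}_a(h_i)<\mathrm{val}_a(h_j)$. If $v_i\in V_a$, let $w$ attain the maximum in (2) at $h_j$. Otherwise let $w$ attain the minimum at $h_i$. In both cases
$$\mathrm{val}_a(h_iw)\le\mathrm{val}_a(h_i)<\mathrm{val}_a(h_j)\le\mathrm{val}_a(h_jw).$$
Since $h_j=h_i^1$, inequality (3) gives $u_a(\rho)\ge\mathrm{val}_a(h_j)$.

Thus $\mathrm{val}_a(h_p)\le u_a(\rho)$ for all $p\le j$. Finally, let $h_p^k$ end in $V_a$, and let $w$ attain the maximum in (2) there. As $\mathrm{val}_a(h_pw)\le\mathrm{val}_a(h_p)$, inequality (3) gives $\mathrm{val}_a(h_p^k)\le u_a(\rho)$. So $\rho$ is stable. ∎

**Using approximately optimal strategies:**

**Lemma 13.** Under the hypothesis of Theorem 4, every game has a finite-memory $3\varepsilon$-Nash equilibrium for every $\varepsilon>0$.

*Proof.* Define values as suprema of what Max can guarantee. In an antagonistic game, both strategies of a $\delta$-Nash equilibrium come within $2\delta$ of the value. So both sides have finite-memory strategies that come arbitrarily close to it. Giving all vertices to Max shows that each $u_a$ is bounded above on the runs of the game.

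Build a lazy run $\rho$ from strategies that guarantee the value up to $\varepsilon$. A player now changes her strategy only when her value exceeds the value at her previous choice by more than $\varepsilon$. This happens finitely often. So $\rho$ is ultimately periodic, and $\mathrm{val}_a(h)\le u_a(\rho)+2\varepsilon$ for all its prefixes $h$. The game $g_a$ of Lemma 8 then has value at most $u_a(\rho)+2\varepsilon$. Choose $t_a$ within $\varepsilon$ of this value and conclude as in that lemma. ∎

## 5 Discussion

### 5.1 Comparison to previous work

To our knowledge, [LP] has remained the most general transfer theorem for finite-memory equilibria. Later work such as [Ma, AMS, BFGR] treats particular classes of preferences. Like [LP, Theorem 8], and unlike [LP, Theorem 12], our theorems make assumptions about all finite graphs. They do not produce strategies that are optimal at all histories, and such strategies need not exist (see the remark after Lemma 16).

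Several of our tools are known. Equilibria enforced by threats appear in [Me, TR, BDS]. Changing strategy whenever the guarantee improves is the method of [L] and [LP, Lemma 24]. For games on trees and without regard to memory, [L] identifies ascending chains as the obstacle to equilibria, and approximate equilibria go back to Mertens and Neyman [Me]. Closing the first cycle goes back to [EM].

Memory skeletons come from [BLORV], which extends the lifting from one to two players of [GZ]. Kozachinskiy [K] showed that sublinear growth is the exact barrier for that lifting, and our choice of $N$ in Lemma 12 follows his. His theorem concerns antagonistic games, whereas ours starts from them. Using chains of residual languages as memory states, as we do in Lemma 18, is an idea from [CFH, CO].

### 5.2 On the optimality-is-regular property

Let $\tau=0110\,1001\cdots$ be the Thue–Morse word, so that $\tau(2k)=\tau(k)$ and $\tau(2k+1)=1-\tau(k)$. It is overlap-free [Lo]: it has no factor $wwc$ in which $c$ is the first letter of $w$. We order infinite words lexicographically, and we speak of a word *departing upwards* or *downwards* from another at their first difference. The following lemma is folklore.

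**Lemma 14.** Consider an antagonistic game with $n$ vertices and ordered colors, whose payoff is the trace itself. Both players have positional optimal strategies, and the value is $yw^\omega$ with $|y|+|w|\le n$. Consequently, for every suffix $\xi$ of $\tau$, either Max can force the trace to depart upwards from $\xi$ within $2n+1$ letters, or Min can force it to depart downwards within $2n+1$ letters.

*Proof.* Consider the equations $z(v)=\Gamma(v)\max_{v'} z(v')$ at vertices of Max and $z(v)=\Gamma(v)\min_{v'} z(v')$ at vertices of Min, where $v'$ ranges over the successors of $v$. They determine the words $z(v)$ letter by letter. By induction on the number of letters, moving to an extremal successor guarantees $z(v)$ from $v$.

There are at most $n$ words $z(v)$, and their set is closed under deleting the first letter. This gives the form of the value. As $\xi$ is overlap-free, it differs from the value within $|y|+2|w|+1\le 2n+1$ letters. ∎

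We call this the *lexicographic game*.

**Example 15.** Take colors $e<0<1$, and let $\ell(x)$ be the length of the longest common prefix of $x$ and $\tau$. Define

$$u_1(x)=\begin{cases}\omega& e\text{ does not occur in }x,\\ \ell(x)&\text{otherwise,}\end{cases}\qquad u_2(x)=\begin{cases}0& e\text{ does not occur in }x,\\ \omega& e\text{ occurs and }x>\tau,\\ \ell(x)& e\text{ occurs and }x<\tau.\end{cases}$$

The game has a sink of color $e$ and, for $c\in\{0,1\}$, two vertices $a_c$ and $b_c$. It starts at $a_0$.

- Vertex $a_c$ has color $c$ and belongs to Player 2, who moves to $b_c$ or to the sink.
- Vertex $b_c$ has color $1-c$ and belongs to Player 1, who moves to $a_0$ or $a_1$.

**Claim:** This game has no Nash equilibrium.

*Proof.* We distinguish three kinds of runs.

If the run avoids the sink, Player 2 gets $0$. She gets $1$ by moving to the sink at once.

Suppose the run enters the sink at position $2k+1$ and agrees with $\tau$ before that. Player 2 gets $2k+1$. The color of the next $b$-vertex would agree with $\tau$, so she gets at least $2k+2$ by waiting until her next turn.

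Otherwise the run departs from $\tau$ before it enters the sink. The departure is a choice of Player 1 at some position $2k$, and she gets $2k$. The other choice gives her at least $2k+1$. ∎

**Claim:** For every finite word $w$ and every $n$, there is a skeleton with $2n+2$ states that suffices for both sides in all antagonistic games with at most $n$ vertices for the payoffs $x\mapsto u_i(wx)$, $i=1,2$.

*Proof.* If $w$ is not a prefix of $\tau$, then $u_i(wx)$ depends only on whether $e$ occurs in $x$. This is a reachability game. So let $\tau=w\xi$, and put $r=|w|+2n+1$.

Consider the finite game that stops as soon as the trace departs from $\xi$ or has matched $2n+1$ letters of it. In the first case, its payoff is the value of the remaining reachability game. In the second case, its payoff is $r$ if $e$ can be forced by the side that wants it, which is Min for $u_1$ and Max for $u_2$. If not, its payoff is $\omega$ for $u_1$ and $0$ for $u_2$.

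Let $t$ be the value of the finite game. Backward induction gives optimal strategies that depend only on the vertex and the number of matched letters. We extend them by positional strategies for reaching or avoiding $e$. They then use the skeleton that counts up to $2n$ matched letters and has one further sink state.

The extended strategy of Max guarantees $t$ in the real game. So does that of Min, provided that $t<r$ or $t=\omega$: in the first case he never allows a stop with payoff $r$, and in the second there is nothing to prove. It remains to show that one of these two cases holds.

For $u_1$, either Max can avoid $e$ forever and $t=\omega$, or Min can force $e$ within $n$ vertices and $t<r$.

For $u_2$, let $R$ be the set of vertices from which Max can force $e$. Recolor the vertices outside $R$ with $e$, make all $e$-vertices absorbing, and apply Lemma 14. If Max forces an upward departure, it happens inside $R$, so $t=\omega$. If Min forces a downward departure, there are two possibilities. Either the run has left $R$, and he secures $0$. Or the true trace has departed downwards within $2n+1$ letters. In both cases $t<r$. ∎

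The bound in the last claim does not depend on $w$, so FTG-ufmd holds. This proves Theorem 5.1.

### 5.3 On one bit of memory

We construct three kinds of payoffs and combine them in one game. The first two kinds are positional.

For an infinite word $\xi$ without the letter $e$, let $D_\xi(x)=\omega$ if $e$ does not occur in $x$. If its first occurrence is at position $k$, let $D_\xi(x)=2k+1$ if $x[0..k)=\xi[0..k)$, and $D_\xi(x)=2k$ otherwise.

**Lemma 16.** $D_\xi$ is positionally determined.

*Proof.* Let $r(v)\in\mathbb N\cup\{\infty\}$ be the number of steps from $v$ to the first $e$ when Max delays it and Min hastens it. Call an edge $(v,v')$ *tight* if $r(v)=1+r(v')$. If $r(v_0)=\infty$, Max secures $\omega$ by using tight edges.

Let $k=r(v_0)$ be finite. A player who uses only tight edges ensures that the first $e$ comes at time $k$ or at a time better for that player. The time is strictly better if the opponent uses an edge that is not tight before the first $e$. Along tight edges, a vertex $v$ can be met only at time $k-r(v)$. What remains is a reachability game on the tight edges, in which Min seeks a vertex with $1\le r(v)\le k$ and $\Gamma(v)\ne\xi(k-r(v))$. Positional optimal strategies of this game are optimal for $D_\xi$. ∎

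A player with payoff $D_\tau$ need not be steady. Let her opponent spell any word, after which she adds one letter and $e$ follows. To be optimal after every prefix of $\tau$, she must know its next letter, which no finite automaton can do. So Theorem 3(c) covers games to which [LP] does not apply.

Next take an ordered alphabet with a distinguished letter $f$, and a word $\xi$ that is not ultimately periodic. Let $S_\xi(x)=\top$, a new greatest element, if $x>\xi$ and $f$ does not occur in $x$. Otherwise let $S_\xi(x)=\min(x,\xi)$.

**Lemma 17.** $S_\xi$ is positionally determined.

*Proof.* The value $z$ of the lexicographic game differs from $\xi$. If $z<\xi$, the lexicographic strategies are optimal for $S_\xi$. If $z>\xi$, that of Max guarantees at least $\xi$.

In the second case, let $U$ be the set of vertices from which Max can avoid $f$. If $v_0\in U$ and the lexicographic game restricted to $U$ has value above $\xi$, then Max secures $\top$ positionally. Otherwise let Min play that game optimally inside $U$ and force $f$ outside $U$. Every resulting trace contains $f$ or lies below $\xi$, so the payoff is at most $\xi$. ∎

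For the third kind, recall that a *Lyndon word* is a nonempty word that is smaller than each of its nonempty proper suffixes [Lo]. No such suffix is a prefix of it. Lyndon words are primitive, and $W^\omega$ is the least of its own suffixes when $W$ is Lyndon. Every ultimately periodic word ends with $W^\omega$ for exactly one Lyndon word $W$.

Take an ordered alphabet with least letter $e$, and a set $\mathcal L$ of Lyndon words without $e$. If a finite word $y$ ends with some $W\in\mathcal L$, we call $yW^\omega$ a *forecast* of $y$. Let $P(x)$ be the greatest word among $x$ and the forecasts of its prefixes. It exists, because a forecast that exceeds $x$ also exceeds the forecasts of all sufficiently long prefixes of $x$.

The map $P$ is monotone. Indeed, if $x\le x'$, each prefix of $x$ either is a prefix of $x'$ or has all its extensions below $x'$. Define

$$F_{\mathcal L}(x)=\begin{cases}(P(x),1)&\text{if $x$ begins with $ye$ for some $y$ that has $P(x)$ as a forecast,}\\ (P(x),0)&\text{otherwise.}\end{cases}$$

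Pairs are ordered by their first component, with ties broken by the second.

**Lemma 18.** $F_{\mathcal L}$ is determined with one bit.

*Proof.* Let $z$ be the value of the lexicographic game, and put $t=P(z)$. By monotonicity, the lexicographic strategies guarantee at least $(t,0)$ for Max and at most $(t,1)$ for Min. So it suffices to show that one of the players wins with one bit when the winning set of Max is
$$X=\{x\mid F_{\mathcal L}(x)\ge(t,1)\}.$$
If no word has payoff exactly $(t,1)$, the lexicographic strategy of Min wins. Assume from now on that some word has this payoff.

*Step 1: the shape of $X$.* Write $t=yW^\omega$, with $W$ Lyndon and $y$ as short as possible. Then $W\in\mathcal L$, and the words with forecast $t$ are exactly the $yW^k$ with $k\ge1$. Some word extending $yW$ has $P$-value $t$, so no prefix of $yW$ has a forecast above $t$.

We show that no prefix of $t$ has one. Write $t_p$ for the suffix of $t$ from position $p$. Suppose that $Z=t[p..q)\in\mathcal L$ satisfies $t_q<Z^\omega$, with $q>|yW|$. Then $t_q<Zt_q=t_p$. As $Z$ is Lyndon, $t_p<t_s$ for $p<s<q$. Also $t_q\ge W^\omega$. Hence $t_s>W^\omega$ for $p\le s<q$, so the interval $[p,q)$ contains no position $|yW^k|$. This occurrence of $Z$ therefore lies inside one copy of $W$. Moving it to the first copy gives a prefix of $yW$ with a forecast above $t$, a contradiction.

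So $P(t)=t$, and $P(x)>t$ iff $x>t$. Thus $X$ consists of the words above $t$ and the words that begin with $yW^ke$ for some $k\ge1$.

*Step 2: two chains.* The set $X$ is recognized by an automaton with states $0,\dots,|yW|$ and two sinks, one accepting and one rejecting. In state $p$, the letter $t(p)$ leads to $p^+$, which is $p+1$ for $p<|yW|$ and $|y|+1$ for $p=|yW|$. Larger letters lead to acceptance, as does $e$ in state $|yW|$. All other letters lead to rejection. Let $X_p$ be the set of words accepted from state $p$. Note that $t_p\notin X_p$.

Split the states into the blocks $I_0=\{0,\dots,|y|\}$ and $I_1=\{|y|+1,\dots,|yW|\}$. Within each block the words $t_p$ are distinct, because $y$ is minimal and $W$ is primitive. We claim:

$$\text{if $p,q$ lie in the same block and $t_q<t_p$, then }X_p\subseteq X_q.\tag{4}$$

Let $x\in X_p$. If $x>t_p$, then $x>t_q$. Otherwise $x$ begins with $se$, where $s=t[p..|yW^k|)$ for some $k\ge1$, so that $t_p=sW^\omega$. If $s$ is not a prefix of $t_q$, then again $x>t_q$. The remaining case is $t_q=sx'$ with $x'<W^\omega$. It is impossible in $I_1$, where $x'$ is a suffix of $W^\omega$. It is also impossible in $I_0$: there $s$ ends with $W$, so the prefix $t[0..q)s$ of $t$ would have a forecast above $t$. This proves (4).

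*Step 3: the strategies.* Play on pairs $(v,p)$, where $p$ is the state before $\Gamma(v)$ is read. This is a reachability game. Let $\sigma$ be a positional strategy of the winner at $(v_0,0)$ that wins from all of that player's winning pairs.

Suppose Max is the winner. Her bit names a block, initially $I_0$. At vertex $v$ she picks, among the states $p$ of that block for which she wins at $(v,p)$, the one with the greatest $t_p$. She moves as $\sigma$ does at $(v,p)$ and stores the block of $p^+$.

Consider a resulting trace $x$, and let $p_0,p_1,\dots$ be the states she picks. As long as $x(k)$ leads from $p_k$ to $p_k^+$, the state $p_k^+$ is a candidate at the next vertex. So $p_{k+1}$ exists and $t_{p_{k+1}}\ge t_{p_k^+}$. Likewise $t_{p_0}\ge t$. By (4) and induction,
$$x[0..k)\,X_{p_k}\subseteq X .$$
The letter $x(k)$ is never rejected from $p_k$. If it is ever accepted, then $x\in X$, whatever happens afterwards.

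Otherwise the words $x[0..k)\,t_{p_k}$ form a nondecreasing sequence that converges to $x$. If the sequence were constant, then $p_{k+1}=p_k^+$ for all $k$, and we would have a play of $\sigma$ that never accepts. Hence $x>t_{p_0}\ge t$, and again $x\in X$.

Suppose Min is the winner. He proceeds in the same way, picking the least $t_p$. By (4), every word of $X$ that begins with $x[0..k)$ then continues in $X_{p_k}$. The letter $x(k)$ is never accepted from $p_k$, and if it is ever rejected, then $x\notin X$. Suppose it never is. If $x\in X$, then all extensions of some prefix $x[0..k)$ lie in $X$, so $X_{p_k}$ contains every word. This contradicts $t_{p_k}\notin X_{p_k}$. ∎

We need one more fact about $\tau$. By [GSS, Theorem 12], each of its Lyndon factors has length $2^k$, $3\cdot2^k$ or $5\cdot2^k$ for some $k\ge0$. In particular, this length is never divisible by $7$.

**Example 19.** There are seven players $0,\dots,6$. The game proceeds in rounds $k=0,1,\dots$ of seven vertices, and the vertex at position $j$ of a round belongs to player $j$. Player 0 chooses a bit $c_k$. Then each of the players $1,\dots,6$ in turn either *passes* or *stops*. After a stop, the round is completed by vertices without choice, and the run then enters a sink. A vertex records its position, $k\bmod7$, the current bit, and who has stopped, if anyone. So the graph is finite.

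Colors are tuples, and each payoff reads only its own component.

- Player 0 sees $c_k$ at position 1 of round $k$, the letter $e$ at the sinks, and a blank $\square$ elsewhere.
- Player $j\ge1$ sees $e$ at all vertices after her own stop, and $f$ at all vertices after another player's stop. Before any stop, she sees a *data letter* at her own vertices and $\square$ elsewhere. Her order is $e<f<\square<$ data letters.
- The data letter in round $k$ is $c_k$ for players $1,\dots,5$. Players 1, 2 and 5 order the bits by $0<1$, and players 3 and 4 by $1<0$. For player 6 it is the pair $(c_k,k\bmod7)$, with any order on the pairs.

Let $\xi_j$ be what player $j$ sees when nobody stops and $c_k=\tau(k)$ for all $k$. The payoff of player 0 is $D_{\xi_0}$. For $1\le j\le4$, the payoff of player $j$ is $S_{\xi_j}$. For $j=5,6$, it is $F_{\mathcal L_j}$, where $\mathcal L_j$ consists of the Lyndon words without $e$ that are not factors of $\xi_j$. By Lemmata 16 to 18, all seven payoffs are determined with one bit.

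**Claim:** No Nash equilibrium induces an ultimately periodic run.

*Proof.* Call $c_k$ *wrong* if $c_k\ne\tau(k)$. In each of four cases we find a deviation that is profitable whatever the other players do.

*Case 1: player $j$ stops and no bit is wrong.* She sees $ye^\omega$ for a prefix $y$ of $\xi_j$. By passing she would see some $x>ye^\omega$. If $j\le4$, her payoff rises from $ye^\omega$ to at least $\min(x,\xi_j)$. If $j\ge5$, no prefix of $ye^\omega$ has a forecast, so $P(ye^\omega)=ye^\omega<x\le P(x)$.

*Case 2: somebody stops in the round $k$ of the first wrong bit.* Player 0 gets $2(7k+7)$. Choosing the other bit gives her at least $2(7k+7)+1$.

*Case 3: somebody stops after the round $k$ of the first wrong bit.* Two of the players $1,\dots,4$ see that bit as an upward departure from their word $\xi_j$. One of these two is not the player who stops. She sees $f$, so she gets at most $\xi_j$. By stopping in round $k$ she gets $\top$.

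*Case 4: nobody stops.* The sequence of bits ends with $Y^\omega$ for a Lyndon word $Y$. The trace of player 5 ends with $W^\omega$, where $W$ is the image of $Y$ under $c\mapsto\square^6c$. This image is a Lyndon word. If $Y$ is not a factor of $\tau$, then $W\in\mathcal L_5$.

If $Y$ is a factor of $\tau$, then $7$ does not divide $|Y|$. The Lyndon word repeated in the trace of player 6 then spans $7|Y|$ rounds. Its bits form a seventh power, which is not a factor of $\tau$. So this word lies in $\mathcal L_6$.

Thus, for $j=5$ or $j=6$, the trace $x$ of player $j$ is a forecast of one of its prefixes. Hence $P(x)$ is a forecast of some prefix $y$ of $x$. The last letter of $y$ is a data letter, since $\square\notin\mathcal L_j$ and a longer Lyndon word cannot end with its least letter. So $y$ ends at a vertex of player $j$. If she stops there, she sees $ye^\omega\le x$, and $P(ye^\omega)=P(x)$. Her payoff rises from $(P(x),0)$ to $(P(x),1)$. ∎

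This proves Theorem 5.2.

### 5.4 On future threshold games

**Example 20.** On the colors $\{0,1\}$, let $u(0^\omega)=\omega$. Let $u(0^k1x)=2k+1$ if $x$ begins with $0^k1$, and $u(0^k1x)=2k$ otherwise.

This payoff is finite-memory determined. If Max can avoid the color $1$, she does so positionally. Otherwise Min can force a $1$ within $n=|V|$ vertices and thus keep the payoff below $2n$. We may then replace $u$ by $\min(u,2n)$, which depends only on the first $2n$ letters, and solve the game by backward induction. By Theorem 3(a), the family consisting of $u$ and its inverse satisfies fm-NE.

It does not satisfy FTG-ufmd. Let Max own the complete graph, with loops, on two vertices colored $0$ and $1$. After the history $0^k1$, she beats the threshold $2k$ only by playing $0^k1$. This takes at least $k$ memory states.

The last example shows that FTG-ufmd cannot be weakened to TG-ufmd in (1), even in the presence of OIR. It modifies Example 15 so that no fixed finite-memory strategy can exploit a long agreement with $\tau$. We use the theorem of Büchi and Landweber [BL] in the following form: a payoff with finitely many values, each taken on an $\omega$-regular set, is finite-memory determined.

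**Example 21.** Take the colors $\{e,0,1\}\times\{0,1\}\times\{0,1\}$, and write traces as $(x,y_1,y_2)$. Let $q_1=3$ and $q_2=5$. The *key* $\kappa_i$ is $0$ if $y_i$ has finitely many $1$s. Otherwise it is the supremum of all $k$ such that, eventually, the distances between consecutive $1$s in $y_i$ are multiples of $q_i^k$. Each condition $\kappa_i\ge k$ is $\omega$-regular and independent of prefixes.

Put $\mu=\min(\kappa_1,\kappa_2)$ and $\langle k\rangle=1/(k+1)$, with $\langle\infty\rangle=0$. Let $\theta_i=-\langle\mu\rangle$ if $\kappa_i=\mu$, and $\theta_i=\langle\mu\rangle$ otherwise. Writing $\ell$ for $\ell(x)$, define two payoffs as follows.

- If $e$ does not occur in $x$, then $u_1'=2$ and $u_2'=-2$.
- If $e$ occurs and $\mu<\ell$, then $u_i'=\theta_i$.
- If $e$ occurs and $\mu\ge\ell$, then $u_i'=-\langle\ell\rangle$, except that $u_2'=\langle\ell\rangle$ if $x>\tau$.

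In the game of Example 15, replace the sink by a component whose vertices have first color $e$. There the players move alternately, and player $i$ chooses the next letter of $y_i$. All other letters of $y_1$ and $y_2$ are $0$.

**Claim:** This game has no Nash equilibrium.

*Proof.* Each player can make her key as large as she likes, and $\kappa_i\ge\ell$ gives her at least $-\langle\ell\rangle$. So an equilibrium run contains $e$, since Player 2 would otherwise get $-2$. It also has $\mu\ge\ell$, since a player with $\kappa_i=\mu<\ell$ would raise her key. The deviations of Example 15, followed by a large key, are then profitable. ∎

For a real-valued payoff $u$, let $u^J$ be obtained by replacing all values of absolute value below $\langle J\rangle$ by $0$. The theorem of Büchi and Landweber applies to $(u_i')^J$ and to $\theta_i^J$. The replacement is monotone and changes no comparison with a nonzero value of $u^J$.

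**Claim:** Both payoffs are finite-memory determined.

*Proof.* Fix $i$ and an antagonistic game with $n$ vertices. If the value for some $(u_i')^J$ is nonzero, its optimal strategies are optimal for $u_i'$. Suppose instead that all these values are $0$.

Call a vertex *high* if the value from it for some $\theta_i^J$ is positive, and *low* if for some $J$ it is negative. Choose $J_0$ that witnesses this for all high and low vertices, and put $J=J_0+2n$. The run of two optimal strategies for $(u_i')^J$ has $\ell>J$. Let $v$ be its vertex at position $J_0$. From this point on $\ell>J_0$ is certain, Max can guarantee more than $-\langle J\rangle$, and Min can guarantee less than $\langle J\rangle$.

Once the first $e$-vertex is reached, the following holds.

- If it is high, Max can secure $\langle J_0\rangle$. If it is low, Min can secure $-\langle J_0\rangle$.
- Suppose $\ell\le J$ and the vertex is not high. Then Min can ensure $\theta_i<\langle J\rangle$, so that $\mu<\ell$ implies $u_i'\le-\langle J\rangle$.
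- Suppose $\ell\le J$ and the vertex is not low. Then Max can likewise ensure that $\mu<\ell$ implies $u_i'\ge\langle J\rangle$.

Let $i=1$. The guarantee of Min shows that from $v$ he can force a first $e$-vertex that is not high. He can then do so within $n$ vertices, which gives $\ell\le J$ and a payoff of at most $-\langle J\rangle$. This contradicts the guarantee of Max.

Let $i=2$. Mark a vertex *up* if from it Max can force a first $e$-vertex that is high. Mark it *down* if from it Min can force that there is no $e$-vertex or that the first one is low. Mark the remaining $e$-vertices down as well. Make the marked vertices absorbing, with a new greatest or least color respectively, and apply Lemma 14 from $v$ to the first components of the colors.

Suppose Max forces an upward departure. Either she reaches an up vertex, or $x$ departs upwards with $\ell\le J$ at an unmarked vertex. In the latter case she can force a first $e$-vertex that is not low. Either way she secures at least $\langle J\rangle$.

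Suppose Min forces a downward departure. Either he reaches a down vertex of the first kind, or $x$ departs downwards with $\ell\le J$ at a vertex that is not up. In the latter case he can prevent a high first $e$-vertex. Either way he secures at most $-\langle J\rangle$. Both outcomes contradict the guarantees above. ∎

**Claim:** Both payoffs and their inverses satisfy OIR.

*Proof.* Fix a finite-memory strategy $s$ of Max or Min. The replies to $s$ are the paths in a graph with some number $N$ of vertices. Choose $J$ with $3^J>N+1$.

We first show the following: if a path from some vertex has $\kappa_i>J$, then some path from that vertex has $\kappa_i>J>\kappa_{3-i}$, and it contains $e$ if the first one does. We may take the first path to be a lasso, with $e$ in its stem if $e$ occurs. Between two $1$s of $y_i$, its cycle contains a subcycle of some length $c\le N$. Inserting $q_i^{J+1}$ further copies of this subcycle preserves $\kappa_i>J$. The two cycle lengths differ by $c\,q_i^{J+1}$, so one of them is not divisible by $q_{3-i}^J$. That lasso has $\kappa_{3-i}<J$.

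Let $\hat u_i$ equal $\theta_i$ when $e$ occurs, and $u_i'$ otherwise. If some reply to $s$ has $|\hat u_i|<\langle J\rangle$, then both its keys exceed $J$. By the previous paragraph, there are then replies of both signs with $|\hat u_i|>\langle J\rangle$. So the guarantee of $s$ for $\hat u_i^J$ is nonzero after every history.

After a history that agrees with $\tau$ for $J+1$ letters, we have $(u_i')^J=\hat u_i^J$. Hence $s$ is optimal there for $u_i'$ iff it is optimal for $\hat u_i^J$. This depends only on the vertex, the memory of $s$, and whether $e$ has occurred. After a history that departs from $\tau$ earlier, optimality depends on the same data and on the prefix up to the departure, for which there are finitely many possibilities. Only finitely many histories are of neither kind. So the histories at which $s$ is optimal form a regular language. ∎

This proves Theorem 5.3. We do not have a necessary and sufficient condition for fm-NE on whole families of preferences. We also do not know whether the first two counterexamples can be merged.

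**Open Question 22.** Does every two-player game whose preferences are determined with a constant number of bits have a finite-memory Nash equilibrium?

## 6 Applications

In [LP], approximate equilibria are obtained by discretizing prefix-independent payoffs. Prefix-independence is not needed.

**Corollary 23.** Let the payoffs $u_a$ be real-valued and bounded. Suppose that all win/lose games with winning sets $\{u_a\ge r\}$ are finite-memory determined, with no uniform bound on the memory assumed. Then every game has finite-memory $\varepsilon$-Nash equilibria for all $\varepsilon>0$.

*Proof.* Round the payoffs down to multiples of $\varepsilon$. The rounded payoffs take finitely many values. They are finite-memory determined: take the largest threshold that Max wins, and the strategy of Min for the next one. Now apply Theorem 3(b). ∎

The treatment of energy parity games in [LP] caps the energy, because optimality is not regular otherwise. For win/lose objectives the cap can be removed. Here each player has her own weights, priorities and initial credit. She wins if her energy never becomes negative and her parity condition holds.

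**Corollary 24.** Multiplayer energy parity games with unbounded energy have finite-memory Nash equilibria.

*Proof.* Chatterjee and Doyen [CD] show that two-player energy parity games have two kinds of vertices. From a vertex of the first kind, the protagonist wins with finite memory for some initial credit. From a vertex of the second kind, her opponent wins positionally against every initial credit.

For a fixed credit, track the energy exactly until it becomes negative, it exceeds the largest credit needed, or the run meets a vertex of the second kind. This is a finite parity game, after which the strategies above take over. So each objective is finite-memory determined, and Theorem 3(b) applies. ∎
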